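\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\allowdisplaybreaks
\begin{document}

\title{Sign and size of the one-loop corrections to the $Zb\bar b$ vertex
in models with arbitrary scalar multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-loop $Zb\bar b$ vertex in extensions of the Standard Model
with any number of colourless scalar multiplets, allowing for arbitrary mixing,
CP violation, and third-generation Yukawa couplings. At the physical $Z$ mass,
the effect of scalar mixing is a sum of squares whose signs depend only on
hypercharge. This yields bounds that are independent of the number of
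multiplets and are optimal for doublets and singlets. We prove that every model
with doublets and singlets lowers the right-handed coupling, if its scalars are
no lighter than the $Z$ and, when there are charged singlets, its charged
scalars are no heavier than $5m_t$. It also lowers $R_b$ if no neutral scalar
lies below 125\,GeV. Explicit models show that the sign of the right-handed
correction can be reversed outside these hypotheses.
\end{abstract}

\section{Introduction}

The scalar found at the LHC~\cite{ATLAS,CMS} need not be the only one, and no
known principle fixes the number or the gauge representations of its
companions. It is therefore useful to know which predictions hold for whole
classes of scalar sectors. We address this question for the vertex
\be
\mathcal{L}_{Zbb}=-\frac{g}{c_W}\,Z_\mu\,\bar b\,\gamma^\mu
\left(g_{Lb}P_L+g_{Rb}P_R\right)b,
\qquad g_{\aleph b}=g_{\aleph b}^{\rm SM}+\delta g_{\aleph b},
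\ee
where $\aleph=L,R$ and $\delta g_{\aleph b}$ is the departure from the Standard
Model (SM). The signs of the $\delta g_{\aleph b}$ matter, because the measured
bottom-quark asymmetries prefer a positive $\delta g_{Rb}$.

Kundu and Mukhopadhyaya~\cite{KM} computed the charged-scalar loops, including
those with a $ZW^\pm H^\mp$ vertex, in CP-conserving models with large
multiplets. Haber and Logan~\cite{HL} added the neutral scalars. Neglecting
$M_Z$, they showed that the \emph{charged} scalars lower $R_b$ in models with
doublets and neutral singlets, and in custodially symmetric models. Bamert
\textit{et al.}~\cite{Bamert} found that the mixing of \emph{two} scalars, both
much heavier than the $Z$ and than the fermion in the loop, gives a term whose
sign is set by the difference of their $Z$ charges. Brod and Gorbahn~\cite{BG}
obtained the flavour-changing vertex of a generic theory at zero momentum.

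Fontes, Lavoura, Rom\~ao, and Silva~\cite{FLRS} gave the vertex at the physical
$Z$ mass, with CP violation, for any number of doublets, neutral singlets, and
charged singlets. They stressed the role of the neutral scalars and expected it
to grow in models larger than the two-Higgs-doublet model (2HDM).
Jur\v{c}iukonis and Lavoura~\cite{JL} studied those formulas numerically for
two and three aligned doublets, and found that the fit to the data generally
worsens. The formulas contain double sums over mass eigenstates with
coefficients of both signs. To our knowledge, neither the sign nor the largest
possible value of those sums has been established for a general model.

In this paper we extend the result of Ref.~\cite{FLRS} to arbitrary multiplets,
and then determine signs and bounds without expanding in $M_Z$ or assuming
alignment. There are three main results.
\begin{enumerate}
\item The double sums are sums of squares, one for each gauge eigenstate,
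weighted by its hypercharge minus $1/2$; see Eq.~\eqref{squares}. This extends
the two-scalar rule of Ref.~\cite{Bamert} to any number of scalars, a massive
top quark, and an on-shell $Z$.
\item They obey the bounds~\eqref{optimal}, which are attained in models with
doublets and singlets. In that class, for a given Yukawa strength and mass
range, no model has a larger neutral mixing term than the aligned 2HDM.
\item Under explicit conditions on the masses, the \emph{total}
$\delta g_{Rb}$ and the \emph{total} vertex correction to $R_b$ are negative in
all the models of Ref.~\cite{FLRS}. For arbitrary multiplets, $\delta g_{Rb}$
obeys the upper bound~\eqref{main}.
\end{enumerate}

Section~\ref{sec:calc} contains the one-loop calculation and
Section~\ref{sec:signs} the signs and bounds. We translate them to $R_b$ and
$A_b$ in Section~\ref{sec:exp}. The examples of Section~\ref{sec:cases}
saturate the bounds and test the hypotheses, and Section~\ref{sec:concl}
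concludes. The estimates of the loop functions are proved in an appendix.

\section{The one-loop calculation}
\label{sec:calc}

As in Refs.~\cite{FLRS,JL}, we keep only the third generation, with $V_{tb}=1$,
and we set $m_b=0$ while leaving the Yukawa couplings otherwise free. The
scalar potential is arbitrary, except that its vacuum conserves the electric
charge $Q=T_3+Y$. We treat the vertex corrections only; the flavour-universal
oblique corrections are a separate matter.

\subsection{Couplings}

The tree-level $Z$ couplings of the quarks are
\be
g^0_{Lb}=\frac{s_W^2}{3}-\frac12,\quad g^0_{Rb}=\frac{s_W^2}{3},\quad
g^0_{Lt}=\frac12-\frac{2s_W^2}{3},\quad g^0_{Rt}=-\frac{2s_W^2}{3}.
\ee

We list the components of all the scalar multiplets \emph{together with their
complex conjugates}, counting real fields once. Let $\zeta^+_j$
($j=1,\dots,n$) be the entries with $Q=1$ and $\zeta^0_j$ ($j=1,\dots,m$) those
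with $Q=0$. Each entry has a definite hypercharge $Y_j$. For instance, a
doublet $\Phi_k=(\varphi_k^+,\varphi_k^0)^T$ supplies $\varphi_k^+$ and
$\varphi_k^0$ with $Y=1/2$, and $\varphi_k^{0*}$ with $Y=-1/2$. Adapting the
formalism of Ref.~\cite{GLOO}, we write
\be
\zeta_j^+=\sum_{a=1}^n\UU_{ja}H_a^+,\qquad
\zeta_j^0=\langle\zeta_j^0\rangle+\sum_{l=1}^m\WW_{jl}S_l^0 .
\ee
The matrices $\UU$ and $\WW$ are unitary. The $H_a^+$ have masses $m_a$, the
real fields $S_l^0$ have masses $m_l$, and $H_1^+=G^+$ and $S_1^0=G^0$ are the
Goldstone bosons. With $Y=\mathrm{diag}(Y_j)$, we define
\be
K^c=\UU^\dagger\left(Y-\tfrac12\right)\UU,\qquad
K^n=\WW^\dagger\left(Y-\tfrac12\right)\WW .
\label{K}
\ee
The $Z$ charge $T_3-Qs_W^2$ then acts on the $H_a^+$ and on the $S_l^0$
through
\be
\ZZ^c=\tfrac12-s_W^2-K^c,\qquad \ZZ^n=-\tfrac12-K^n=-(\ZZ^n)^T .
\label{Z}
\ee
The Hermitian matrix $\ZZ^n$ is imaginary, hence antisymmetric, because
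conjugation permutes the $\zeta_j^0$ and reverses their hypercharges.

Only the doublets with $Y=1/2$ couple to quarks:
\be
\mathcal{L}_{\rm Yukawa}=-\left(\bar t_L\ \ \bar b_L\right)\sum_k
\left(f_k\Phi_k\,b_R+e_k\tilde\Phi_k\,t_R\right)+{\rm H.c.},
\ee
with $\tilde\Phi_k=i\sigma_2\Phi_k^*$. The interactions of the bottom quark are
\be
\Big[\sum_aH_a^-\,\bar b\left(c_aP_R-d_a^*P_L\right)t+{\rm H.c.}\Big]
+\sum_lS_l^0\,\bar b\left(r_lP_R+r_l^*P_L\right)b ,
\ee
where
\be
\UU c=E,\qquad \UU d^*=F^*,\qquad \WW r^*=-F^* .
\label{support}
\ee
Here $E$ and $F$ are columns with entries $e_k$ and $f_k$ at the positions of
the $\varphi_k^+$ (or of the $\varphi_k^0$), and zeros elsewhere. Therefore,
\be
K^cc=K^cd^*=0,\qquad K^nr^*=0,
\label{null}
\ee
and $\|d\|^2=\|r\|^2=\|F\|^2=\sum_k|f_k|^2$.

We fix the phase of $G^+$ through
\be
\frac{g}{\sqrt2}\left(T^+\langle\zeta^0\rangle\right)_j=M_W\,\UU_{j1},
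\qquad T^\pm=T_1\pm iT_2 .
\label{gold}
\ee
Then $c_1=gm_t/(\sqrt2M_W)$, while $d_1$ and $r_1$ are proportional to $m_b$
and vanish. If $\zeta_j^0$ has isospin $T_j$, Eq.~\eqref{gold} gives
\be
M_W^2\left(K^c_{11}+\tfrac12\right)=\frac{g^2}{2}\sum_j
|\langle\zeta_j^0\rangle|^2\,Y_j\left[T_j(T_j+1)-Y_j^2+Y_j\right]
=\frac{c_W^2M_Z^2}{2},
\ee
since the terms odd in $Y_j$ cancel between conjugate fields. So $K^c_{11}=0$
precisely when $\rho\equiv M_W^2/(c_W^2M_Z^2)=1$ at the tree level. We assume
$\rho=1$ when discussing $\delta g_{Lb}$. No such assumption is needed for
$\delta g_{Rb}$, because $b_R$ couples neither to $W^\pm$ nor to $G^\pm$.

\subsection{Calculating the diagrams involving scalars and quarks}

Section~2 of Ref.~\cite{FLRS} gives, for generic couplings, the two triangle
diagrams with a quark $q=t,b$ in the loop and the wave-function
renormalization. In our notation their sum is
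\begin{align}
16\pi^2\Delta g_{\aleph b}={}&-\sum_{a,a'}u_a^*\,\ZZ_{aa'}\,u_{a'}\,
\CC_q(m_a^2,m_{a'}^2)
+\sum_a|u_a|^2\Big\{g^0_{\aleph b}\,B_1(0,m_q^2,m_a^2)\nonumber\\
&+g^0_{\aleph'q}\left(2C_{00}-\tfrac12-M_Z^2C_{12}\right)
-g^0_{\aleph q}\,m_q^2C_0\Big\}.
\label{generic}
\end{align}
Here $\aleph'$ is the chirality opposite to $\aleph$. For $\aleph=L,R$ one has
$u=c,d^*$ in the charged loops and $u=r,r^*$ in the neutral ones. The
Passarino--Veltman functions~\cite{PV} in the second line have arguments
$(0,M_Z^2,0,m_a^2,m_q^2,m_q^2)$, and
\be
\CC_q(A,B)=2\,C_{00}(0,M_Z^2,0,m_q^2,A,B)=\CC_q(B,A).
\ee
The diagrams with a $ZZS_l^0$ vertex contribute to $g_{\aleph b}$ in proportion
to $m_b$~\cite{HL,FLRS}, and so drop out.

We define the finite functions
\begin{subequations}
\begin{align}
\tau_q(A)&=-m_q^2\,C_0,\\
\psi_q(A)&=\CC_q(A,A)+B_1(0,m_q^2,A),\\
\chi_q(A)&=2C_{00}-\tfrac12-M_Z^2C_{12}-m_q^2C_0+B_1(0,m_q^2,A),
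\end{align}
\end{subequations}
with $A$ in place of $m_a^2$ in the omitted arguments. By Eqs.~\eqref{Z},
$-\ZZ$ equals the number $g^0_{\aleph b}-g^0_{\aleph'q}$ plus a matrix. That
matrix is $K^c$ for $u=c,d^*$; it is $K^n$ for $u=r^*$ and $-(K^n)^T$ for
$u=r$. Apart from it, $|u_a|^2$ is multiplied in Eq.~\eqref{generic} by
\be
\left(g^0_{\aleph b}-g^0_{\aleph'q}\right)\psi_q+g^0_{\aleph'q}\,\chi_q
+\left(g^0_{\aleph q}-g^0_{\aleph'q}\right)\tau_q .
\ee

\subsection{Calculating the diagrams involving a $W$ boson}

With larger multiplets the Goldstone boson cannot simply be subtracted out,
since $K^c_{1a}$ need not vanish. The kinetic terms of the $\zeta_j^+$ give
$(g/c_W)M_WZ^\mu W^-_\mu\sum_j\UU_{j1}^*(T_{3j}-s_W^2)\zeta_j^+$. Those of the
$\zeta_j^0$ give the same expression with $T_{3j}-1$ in the parentheses,
because $T_3T^-=T^-(T_3-1)$. As $T_{3j}=1-Y_j$, the sum is
\be
\mathcal{L}_{ZWH}=-\frac{g}{c_W}\,M_WZ^\mu W_\mu^-\sum_a
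\left(s_W^2\delta_{1a}+2K^c_{1a}\right)H_a^++{\rm H.c.}
\ee
For $\rho=1$ the diagrams without physical scalars are thus those of the SM.
For $a\ge2$, using $\partial_\mu Z^\mu=0$, the $ZWH$ and $ZGH$ vertices combine
into
\be
-\frac{2g}{c_W}\,K^c_{1a}\,Z^\mu H_a^+
\left(M_WW_\mu^-+i\partial_\mu G^-\right)+{\rm H.c.}
\label{comb}
\ee

Let the incoming $b_L$ have momentum $p$, the top quark momentum $k$, and the
$W^-$ or $G^-$ momentum $\ell=p-k$. In an $R_\xi$ gauge, contracting the
parenthesis of Eq.~\eqref{comb} with the quark line gives $-c_1$ times
\be
\frac{\ell_\mu\slashed{k}}{\ell^2-\xi M_W^2}
+\frac{M_W^2\gamma_\mu-\ell_\mu\slashed{\ell}}{\ell^2-M_W^2}
+\frac{\ell_\mu\slashed{\ell}}{\ell^2-\xi M_W^2}
\ \longrightarrow\
\frac{\ell_\mu\slashed{k}+M_W^2\gamma_\mu}{\ell^2-M_W^2}.
\ee
The first term is the Goldstone boson's, and we used
$\slashed{\ell}\to-\slashed{k}$ on the external spinor. The dependence on $\xi$
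has cancelled. The loop integration turns $\ell_\mu\slashed{k}$ into
$-C_{00}\gamma_\mu$ and $\gamma_\mu$ into $C_0\gamma_\mu$. The mirror diagrams
have the conjugate couplings. Hence the $W$ boson is included by setting
$m_1=M_W$ and replacing $C_{00}$ by $C_{00}-M_W^2C_0$ in the terms of the
double sum that have exactly one Goldstone index. A $C_0$ term of this kind
appears in Ref.~\cite{KM}, and the same combination appears at zero momentum in
Ref.~\cite{BG}.

\subsection{Summary}

For arbitrary multiplets,
\begin{subequations}
\label{master}
\begin{align}
16\pi^2\delta g_{Lb}&=\sum_{a\ge2}|c_a|^2h_L^c(m_a^2)
+\sum_{l\ge2}|r_l|^2h_L^n(m_l^2)+N_t[c]-N_b[r^*]+\Omega,\\
16\pi^2\delta g_{Rb}&=\sum_{a\ge2}|d_a|^2h_R^c(m_a^2)
+\sum_{l\ge2}|r_l|^2h_R^n(m_l^2)+N_t[d^*]+N_b[r^*].
\end{align}
\end{subequations}
The \emph{diagonal terms} contain the functions
\begin{subequations}
\label{h}
\begin{align}
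h_L^c&=\tfrac12\tau_t+\left(s_W^2-\tfrac12\right)\psi_t+g^0_{Rt}\chi_t,&
h_L^n&=-\tfrac12\psi_b+g^0_{Rb}\chi_b,\\
h_R^c&=-\tfrac12\tau_t+\left(s_W^2-\tfrac12\right)\psi_t+g^0_{Lt}\chi_t,&
h_R^n&=\tfrac12\psi_b+g^0_{Lb}\chi_b .
\end{align}
\end{subequations}
The \emph{mixing terms} are
\be
N_q[u]=\sum_{a,a'}u_a^*\,K_{aa'}\,u_{a'}\,\CC_q(m_a^2,m_{a'}^2),
\label{N}
\ee
with $K=K^c$ for $q=t$ and $K=K^n$ for $q=b$; the sum includes $G^+$, with mass
$M_W$. Finally,
\be
\Omega=-4M_W^2\sum_{a\ge2}\re\!\left(c_1^*K^c_{1a}c_a\right)
C_0(0,M_Z^2,0,m_t^2,M_W^2,m_a^2).
\ee
The divergence of $\CC_q$ is a constant, which Eqs.~\eqref{null} remove from
$N_q$. With only doublets and singlets, $K^c_{1a}=0$, so $\Omega=0$ and
Eqs.~\eqref{master} reduce to the result of Ref.~\cite{FLRS}.

\section{Signs and bounds}
\label{sec:signs}

From here on $\delta g_{\aleph b}$, $h^n_\aleph$, and $\chi_b$ stand for their
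real parts, which are what interferes with the tree level. All conditions on
masses refer only to scalars that couple to the bottom quark. We take those
scalars to be heavier than $M_Z/2$.

\subsection{The mixing terms as sums of squares}

Let $\int_\triangle$ be the integral over $x,y\ge0$ with $\nu\equiv x+y\le1$,
and let $R=xA+yB+(1-\nu)m_q^2$. Up to a constant,
$\CC_q(A,B)=-\int_\triangle\ln(R-xyM_Z^2)$. Since $xy\le\nu/4$, one has
$xyM_Z^2/R\le M_Z^2/[4\min(A,B)]<1$. The expansion
\be
\CC_q(A,B)={\rm const}-\int_\triangle\ln R
+\sum_{p=1}^\infty\frac{M_Z^{2p}}{p}\int_\triangle\left(\frac{xy}{R}\right)^p
\label{series}
\ee
therefore converges at the physical $M_Z$. Its terms can be factorized in $A$
and $B$. Indeed, for $p\ge1$, Feynman's formula gives
\begin{align}
\int_0^\infty\!\frac{\sigma^{p+2}\,d\sigma}
{(\sigma+m_q^2)(\sigma+A)^{p+1}(\sigma+B)^{p+1}}
&=\frac{(2p+2)!}{(p!)^2}\int_\triangle(xy)^p
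\int_0^\infty\!\frac{\sigma^{p+2}\,d\sigma}{(\sigma+R)^{2p+3}}\nonumber\\
&=\frac{(p+1)(p+2)}{p}\int_\triangle\left(\frac{xy}{R}\right)^p .
\end{align}
For $p=0$ the same integral, cut off at a large $\Lambda$, is
$2\int_\triangle[\ln(\Lambda/R)-3/2]$ up to terms that vanish as
$\Lambda\to\infty$. We introduce
\be
\gamma(A)=\frac{1}{(\sigma+A)^{p+1}},\qquad
\langle X\rangle_q=\sum_{p=0}^\infty\frac{M_Z^{2p}}{(p+1)(p+2)}
\int_0^\infty\frac{\sigma^{p+2}\,d\sigma}{\sigma+m_q^2}\,X(p,\sigma).
\label{bracket}
\ee
The weight in $\langle\,\cdot\,\rangle_q$ is positive, and we have shown that
\be
\CC_q(A,B)={\rm const}+\langle\gamma(A)\,\gamma(B)\rangle_q ,
\label{gram}
\ee
where the cutoff in the term $p=0$ affects only the constant.

We insert Eqs.~\eqref{K} and~\eqref{gram} in Eq.~\eqref{N}, writing $\UU$ for
either mixing matrix. Only the fields with $Y_j\ne1/2$ contribute. For each of
them $\sum_a\UU_{ja}u_a=0$, by Eqs.~\eqref{support}. The constant then drops
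out and the cutoff may be removed, leaving
\be
N_q[u]=\sum_{j:\,Y_j\ne1/2}\left(Y_j-\tfrac12\right)I_j,\qquad
I_j=\Big\langle\Big|\sum_a\UU_{ja}\,u_a\,\gamma(m_a^2)\Big|^2\Big\rangle_q\ge0 .
\label{squares}
\ee
Thus, \emph{each gauge eigenstate contributes to the mixing terms with the sign
of $Y_j-1/2$, whatever its isospin, the spectrum, and the CP-violating phases.}

In particular, charged singlets and the components of $Y=1$ triplets push
$g_{Rb}$ up. Neutral singlets, real triplets, and the conjugate fields
$\varphi_k^{0*}$ push it down.

\subsection{Optimal bounds on the mixing terms}

We define
\be
D_q(A,B)=\CC_q(A,A)+\CC_q(B,B)-2\CC_q(A,B)
=\big\langle[\gamma(A)-\gamma(B)]^2\big\rangle_q .
\label{D}
\ee
The last form shows that $0\le D_t\le D_b$, and that $D_q$ grows when the
interval between $A$ and $B$ is enlarged. The same holds for the values at
$M_Z=0$, which we mark with a bar. They are given by the term $p=0$, and
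partial fractions yield
\begin{subequations}
\label{Dbar}
\begin{align}
\bar D_b(A,B)&=\frac{A+B}{2(A-B)}\ln\frac AB-1,\\
\bar D_t(\alpha m_t^2,\alpha'm_t^2)&=
\frac{G(\alpha)-G(\alpha')}{\alpha-\alpha'}
-\frac{G'(\alpha)+G'(\alpha')}{2},\qquad
G(\alpha)=\frac{\alpha^2\ln\alpha}{\alpha-1}.
\end{align}
\end{subequations}

Since $\sum_a\UU_{ja}u_a=0$, one may replace $\gamma(m_a^2)$ by
$\gamma(m_a^2)-\lambda$ in every $I_j$, for any real function
$\lambda(p,\sigma)$. Adding the squares for the remaining rows $j$ and using
the unitarity of $\UU$, we get
\be
\sum_{j:\,Y_j\ne1/2}I_j\le\sum_a|u_a|^2
\big\langle[\gamma(m_a^2)-\lambda]^2\big\rangle_q .
\label{lambda}
\ee
The right-hand side is smallest for
$\lambda=\sum_a|u_a|^2\gamma(m_a^2)/\|u\|^2$, when it equals
\be
V_q[u]=\frac{1}{2\|u\|^2}\sum_{a,a'}|u_a|^2|u_{a'}|^2\,D_q(m_a^2,m_{a'}^2).
\ee
If the masses lie between $m_-$ and $m_+$, the choice
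$\lambda=[\gamma(m_-^2)+\gamma(m_+^2)]/2$ makes each bracket in
Eq.~\eqref{lambda} at most $D_q(m_-^2,m_+^2)/4$. Let $Y_{\min}\le1/2$ and
$Y_{\max}\ge1/2$ be the extreme hypercharges in the relevant list. Then
\begin{subequations}
\label{optimal}
\begin{gather}
\left(Y_{\min}-\tfrac12\right)V_q[u]\ \le\ N_q[u]\ \le\
\left(Y_{\max}-\tfrac12\right)V_q[u],\\
V_q[u]\ \le\ \tfrac14\,\|u\|^2\,D_q(m_-^2,m_+^2).
\label{range}
\end{gather}
\end{subequations}
\emph{The number of multiplets does not enter these bounds.} For doublets and
singlets they read
\be
0\le N_t\le\tfrac12V_t,\qquad -V_b\le N_b\le0 .
\label{ds}
\ee

Each of the four limits~\eqref{ds} is attained, for any distribution of the
weights $|u_a|^2$ over the masses. Let $\Phi_1$ carry the whole vacuum
expectation value and let $\Phi_2$ carry the new Yukawa couplings. Add charged
singlets $s_j^+$. The bare masses and the terms
$s_j^+\Phi_2^\dagger\tilde\Phi_1$ produce an arbitrary mass matrix for
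$(\varphi_2^+,s_1^+,s_2^+,\dots)$, hence arbitrary masses and weights. The only
nonzero row added in Eq.~\eqref{lambda} is that of $\varphi_2^+$, and its
square vanishes for the optimal $\lambda$. So $N_t[d^*]=V_t[d^*]/2$.

Likewise, with further doublets, the bare masses and the terms
$(\Phi_1^\dagger\Phi_2)(\Phi_1^\dagger\Phi_k)$ produce an arbitrary Hermitian
mass matrix for $(\varphi_2^0,\varphi_3^{0*},\varphi_4^{0*},\dots)$, and then
$N_b=-V_b$. Doublets that mix only through bare masses give $N_t=N_b=0$.
Equation~\eqref{range} is an equality for two equal weights at $m_\pm$.

\subsection{The diagonal terms}

In order not to depend on a choice of scheme, we allow the ranges
\be
0.22\le s_W^2\le0.25,\qquad \tfrac14\le M_Z^2/m_t^2\le\tfrac13 .
\label{inputs}
\ee
We write $z=M_Z^2/A$ and $\alpha=A/m_t^2$. At $M_Z=0$, $\tau_t$ becomes the
positive, decreasing function~\cite{HL}
\be
\bar\tau(\alpha)=\int_0^1\frac{\nu\,d\nu}{(1-\nu)\alpha+\nu}
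=\frac{\alpha\ln\alpha-\alpha+1}{(\alpha-1)^2}.
\label{taubar}
\ee
In the appendix we prove that, for $z<4$,
\be
\bar\tau\le\tau_t\le\tfrac{12}{11}\bar\tau,\qquad
0\le\chi_t\le\tau_t-\bar\tau+\tfrac4{33}\bar\tau,\qquad
0\le\psi_t\le\psi_b\le\tfrac32\bar\tau,
\label{estc}
\ee
and that
\begin{subequations}
\begin{align}
\psi_b&<0.06036\,z,&\chi_b&>0.07246\,z&&\text{for } z\le1,\label{est1}\\
\psi_b&<0.058\,z,&\chi_b&>0.235\,z&&\text{for } z\le8/15.\label{est2}
\end{align}
\end{subequations}

The ranges~\eqref{inputs} give $1/2-s_W^2\le0.28$, $|g^0_{Rt}|\le1/6$, and
$0<g^0_{Lt}<0.354$. Equations~\eqref{h} and~\eqref{estc} then imply
\begin{subequations}
\begin{gather}
h_L^c\ge\left(\tfrac12-0.42-\tfrac7{198}\right)\bar\tau>0,\label{hLc}\\
-\tfrac6{11}\bar\tau-0.28\,\psi_b\ \le\ h_R^c\ \le\
\left(-\tfrac12+\tfrac4{33}\,g^0_{Lt}\right)\bar\tau<-0.45\,\bar\tau .
\label{hRc}
\end{gather}
\end{subequations}
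Moreover $g^0_{Lb}\le-5/12$, and Eq.~\eqref{est1} gives
\be
h_R^n<(0.03018-0.03019)\,z<0\qquad\text{for }A\ge M_Z^2 .
\label{hRn}
\ee

\subsection{The sign of $\delta g_{Rb}$}
\label{sec:gR}

Let $Y_c$ be the largest hypercharge among the $\zeta_j^+$, and $Y_n$ the
largest among the $\zeta_j^0$. If $Y_c=Y_n=1/2$ and the neutral masses are at
least $M_Z$, then by Eqs.~\eqref{squares}, \eqref{hRc}, and~\eqref{hRn} no term
of $\delta g_{Rb}$ is positive.

Charged singlets have $Y_c=1$, and their positive mixing term competes with the
diagonal one. To compare the two we take $\lambda=\gamma(9m_t^2)$ in
Eq.~\eqref{lambda}, and obtain
\be
\sum_a|d_a|^2h_R^c(m_a^2)+\frac12\sum_{j:\,Y_j\ne1/2}I_j\le
\frac12\sum_a|d_a|^2\left[D_t(m_a^2,9m_t^2)-0.9\,\bar\tau(m_a^2/m_t^2)\right].
\label{compete}
\ee
This reduces a problem with any number of masses and mixing angles to one with
a single variable.

The terms $p\ge1$ of Eq.~\eqref{D} are at most those of
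$\langle\gamma(A_0)^2\rangle_q$, where $A_0=\min(A,B)$, and the latter add up
to $\psi_q(A_0)$. Therefore, by Eq.~\eqref{est1},
\be
D_q(A,B)\le\bar D_q(A,B)+0.061\,M_Z^2/A_0\qquad\text{for }A_0\ge M_Z^2 .
\label{DZ}
\ee
For $A\ge M_Z^2$, which implies $\alpha\ge1/4$, it follows that
$D_t(A,9m_t^2)$ is at most
\be
\mathcal{E}(\alpha)=\bar D_t(\alpha m_t^2,9m_t^2)
+0.061\,\min\left[1,\frac{1}{3\min(\alpha,9)}\right].
\ee
The function $\mathcal{E}$ decreases for $\alpha<9$ and increases for
$\alpha>9$, while $\bar\tau$ decreases. On each interval in
Table~\ref{tab} their extrema are thus at the endpoints, and the table proves
that $\mathcal{E}<0.9\,\bar\tau$ for all $1/4\le\alpha\le25$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
range of $\alpha$&$[\frac14,\frac25]$&$[\frac25,\frac34]$&$[\frac34,2]$
&$[2,9]$&$[9,25]$\\[1mm]\hline
maximum of $\mathcal{E}$&0.574&0.485&0.344&0.149&0.080\\
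minimum of $0.9\,\bar\tau$&0.583&0.493&0.347&0.165&0.088
\end{tabular}
\caption{Endpoint values from the closed forms~\eqref{Dbar}
and~\eqref{taubar}. Maxima are rounded up and minima are rounded down.}
\label{tab}
\end{table}

We conclude that, \emph{if $F\ne0$ and no neutral scalar is lighter than the
$Z$, then $\delta g_{Rb}<0$ in each of the following cases:}
\begin{itemize}
\item[(A)] \emph{$Y_c=Y_n=1/2$, and the charged masses exceed $M_Z/2$;}
\item[(B)] \emph{$Y_c\le1$, $Y_n=1/2$, and the charged masses lie between $M_Z$
and $5m_t$.}
\end{itemize}
Case (A) includes any number of doublets, neutral singlets, and real triplets,
with no upper limit on the masses. Case (B) adds any number of charged
singlets, and so covers every field content considered in Ref.~\cite{FLRS}.

For arbitrary multiplets, let all the masses lie between $M_Z$ and
$5m_t\le10M_Z$. Equations~\eqref{range}, \eqref{Dbar}, and~\eqref{DZ} give
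\be
V_q\le\frac{\|F\|^2}{4}\left(\frac{101}{99}\ln10-1+0.061\right)
\le0.353\,\|F\|^2 .
\label{Vnum}
\ee
In $N_t[d^*]$ we use $Y_j-1/2\le1/2+\max(Y_c-1,0)$. The first piece is
outweighed by the diagonal terms, as just shown. The second piece and $N_b$ are
bounded through Eq.~\eqref{Vnum}. Hence, \emph{for any multiplets with masses
in that range,}
\be
\delta g_{Rb}\le\frac{0.353}{16\pi^2}
\left[\max\left(Y_c-1,0\right)+Y_n-\frac12\right]\sum_k|f_k|^2 .
\label{main}
\ee

\section{Connection with experiment}
\label{sec:exp}

The measured quantities are
$R_b=\Gamma(Z\to b\bar b)/\Gamma(Z\to{\rm hadrons})$ and
$A_b\simeq(g_{Lb}^2-g_{Rb}^2)/(g_{Lb}^2+g_{Rb}^2)$.

At one-loop order the vertex correction $\delta R_b$ is a positive multiple of
$g^0_{Lb}\,\delta g_{Lb}+g^0_{Rb}\,\delta g_{Rb}$. Consider a model with
doublets and singlets that falls under case (A) or (B). Its charged scalars
give $\delta g_{Lb}\ge0$, by Eqs.~\eqref{ds} and~\eqref{hLc}, and
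$\delta g_{Rb}\le0$. Both shifts lower $R_b$. Its neutral scalars contribute to
$16\pi^2(g^0_{Lb}\,\delta g_{Lb}+g^0_{Rb}\,\delta g_{Rb})$ the amount
\be
\tfrac12N_b[r^*]+\sum_l|r_l|^2
\left[\tfrac14\psi_b(m_l^2)+2g^0_{Lb}\,g^0_{Rb}\,\chi_b(m_l^2)\right].
\ee
The first term is not positive. A mass $m_l\ge125$\,GeV has $z<8/15$, and
$2g^0_{Lb}g^0_{Rb}<-0.0625$. By Eq.~\eqref{est2} the square bracket is then
below $(0.0145-0.0146)z<0$. Thus, \emph{in cases (A) and (B), doublets and
singlets can only lower $R_b$, unless a neutral scalar is lighter than
125\,GeV.} Under that condition the neutral scalars can only tighten the limits
that the lower bound on $R_b$ places on the charged ones.

For $A_b$ we use the linearized relation
$\delta g_{Rb}=0.2286\,\delta R_b-0.5962\,\delta A_b$ of Ref.~\cite{HL}. It
turns $\delta g_{Rb}\le0$ into
\be
\delta A_b\gtrsim0.383\,\delta R_b .
\ee
The values quoted in Ref.~\cite{FLRS}, $R_b=0.21629\pm0.00066$ and
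$R_b^{\rm SM}=0.21582$, give $\delta R_b\ge-0.00085$ at $2\sigma$, whence
$\delta A_b\gtrsim-3.3\times10^{-4}$. The average $A_b=0.901\pm0.013$ used in
Ref.~\cite{JL} lies $0.034$ below the SM value. Near the SM point, the vertex
corrections in cases (A) and (B) can therefore supply at most about one percent
of that deficit, however many multiplets there are.

The central values require $\delta g_{Rb}\approx0.018$~\cite{JL}. With
singlets, doublets, and triplets of hypercharge 0 or 1, and masses between
$M_Z$ and $5m_t$, Eq.~\eqref{main} gives
$\delta g_{Rb}\le1.12\times10^{-3}\,\|F\|^2$. One would need $\|F\|^2>16$,
which exceeds $4\pi$.

Reference~\cite{JL} also considers reversing the sign of $g_{Rb}$, which takes
$\delta g_{Rb}\lesssim-0.16$. For doublets and singlets in the same mass range,
Eq.~\eqref{hRc} and $\bar\tau(1/4)<0.718$ give $h_R^c>-0.41$. The bound
$\chi_b\le1/(2e)$ of the appendix gives $h_R^n>-0.08$. With Eqs.~\eqref{ds}
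and~\eqref{Vnum},
\be
-5.4\times10^{-3}\,\|F\|^2\le\delta g_{Rb}\le0 .
\ee
That solution would need $\|F\|^2>29$. The need for light scalars or very large
couplings, found in Ref.~\cite{JL} for two and three aligned doublets, thus
persists in this mass range for any number of doublets and singlets.

\section{Simple particular cases}
\label{sec:cases}

In the following models $\langle\varphi_1^0\rangle=v/\sqrt2$ is the only vacuum
expectation value and $\|F\|=|f_2|$. They are meant to test the hypotheses of
Section~\ref{sec:gR}; we do not confront them with collider or oblique
constraints.

\subsection{The aligned 2HDM}

Let $\varphi_2^0=(S_3^0+iS_4^0)/\sqrt2$. The only square in
Eq.~\eqref{squares} is that of $\varphi_2^{0*}$, and
\be
N_b[r^*]=-\tfrac14\,|f_2|^2\,D_b(m_3^2,m_4^2).
\ee
Inserted in Eqs.~\eqref{master}, this reproduces the 2HDM formulas of
Ref.~\cite{FLRS}. It saturates both Eq.~\eqref{range} and Eq.~\eqref{ds}. So,
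\emph{for given $\|F\|$ and a given range of neutral masses, no model with
doublets and singlets has a larger $|N_b|$ than the aligned 2HDM.} At $M_Z=0$,
$N_b$ is the entire neutral contribution. In that limit, the enhancement
anticipated in Ref.~\cite{FLRS} can only come from larger Yukawa couplings or
from a wider spectrum.

This model also shows that the threshold $M_Z$ for the neutral masses is
optimal to within one percent. Take $M_Z/2<m_3=m_4\le0.99\,M_Z$, so that
$N_b=0$ and $z>1.02$. Equations~\eqref{psib} and~\eqref{chib} give
$\psi_b>0.060\,z$ and $\chi_b<0.0725/z^2$. As $|g^0_{Lb}|<0.427$, one finds
$h_R^n>0.0306-0.0298>0$. A heavy enough charged scalar then leaves
$\delta g_{Rb}>0$.

\subsection{Two doublets and a charged singlet}

For the scalar content of the Zee model~\cite{Zee}, consider
\be
V=\lambda_1\left(\Phi_1^\dagger\Phi_1-\frac{v^2}{2}\right)^2
+\left|M\Phi_2-\beta\,s^+\tilde\Phi_1\right|^2+m_s^2\,|s^+|^2 ,
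\ee
with $m_s>M_Z$. The potential is a sum of squares, so the vacuum is its global
minimum. The new neutral scalars have mass $M$, and $N_b=0$. For large $M$ the
charged masses approach $m_s$ and $M$, with a mixing angle
$\theta^2\simeq\beta^2v^2/(2M^2)$. Then
$N_t[d^*]\simeq|f_2|^2\theta^2D_t/2$.

With $L=\ln(M^2/m_t^2)$, the leading logarithms are $D_t\simeq L/2$,
$\tau_t\simeq m_t^2L/M^2$, and $\chi_t\simeq\chi_b\simeq M_Z^2L/(3M^2)$.
Therefore,
\be
\frac{16\pi^2\,\delta g_{Rb}}{|f_2|^2}=
\left(\frac{\beta^2v^2}{8}-\frac{m_t^2}{2}-\frac{s_W^2M_Z^2}{9}\right)
\frac{L}{M^2}+\mathrm{O}(M^{-2}).
\ee
This is positive at large $M$ if the quartic coupling $\beta^2$ exceeds about
2. \emph{Some upper limit on the charged masses is thus necessary in case (B)},
even with a stable vacuum and perturbative couplings.

\subsection{Two doublets and a complex triplet}

Take a triplet with $Y=1$ and the mass terms
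\be
M^2\left(\Phi_2^\dagger\Phi_2+{\rm tr}\,\Sigma^\dagger\Sigma\right)
+\left(\kappa\,\Phi_2^\dagger\Sigma\tilde\Phi_1+{\rm H.c.}\right),\qquad
\Sigma=\begin{pmatrix}\Sigma^+/\sqrt2&\Sigma^{++}\\
\Sigma^0&-\Sigma^+/\sqrt2\end{pmatrix}.
\ee
With $\epsilon=\kappa v/\sqrt2$, the neutral squared masses are
$M^2\pm\epsilon$ and the singly charged ones are $M^2\pm\epsilon/\sqrt2$. All
mixings are maximal.

Choose the neutral masses to be $M_Z$ and $5m_t$. The ratio of their squares is
at least 75, so $N_b=|f_2|^2D_b/8>0.152\,|f_2|^2$, while $N_t\ge0$. The charged
scalars have $\alpha>3.8$ and $\alpha>21$, so by Eq.~\eqref{hRc} the average of
$h_R^c$ exceeds $-0.111$. By Eqs.~\eqref{psib} and~\eqref{chis}, $h_R^n$
exceeds $-0.001$ for the light neutral scalars and $-0.009$ for the heavy ones.
Altogether,
\be
16\pi^2\,\delta g_{Rb}>(0.152-0.111-0.005)\,|f_2|^2>0 .
\ee
\emph{The condition $Y_n=1/2$ cannot be dropped}, even when all the masses lie
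between $M_Z$ and $5m_t$.

\section{Conclusions}
\label{sec:concl}

We have written the one-loop $Zb\bar b$ vertex for arbitrary colourless scalar
multiplets with CP violation. At the physical $Z$ mass its mixing terms are
sums of squares weighted by $Y-1/2$. They obey bounds that do not grow with the
number of multiplets and that are attained with doublets and singlets.

Under the mass conditions of Sections~\ref{sec:gR} and~\ref{sec:exp}, every
model with doublets and singlets lowers both $g_{Rb}$ and $R_b$. A positive
$\delta g_{Rb}$ requires a scalar lighter than the $Z$, or mixing with a field
of hypercharge larger than $1/2$. If only charged singlets provide such fields
and no scalar is lighter than the $Z$, some charged scalar must be heavier than
$5m_t$.

The value $5m_t$ is sufficient, and we do not claim that it is the best
possible one. Our statements concern one-loop vertex corrections with
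third-generation couplings. They do not cover flavour-changing Yukawa
couplings, coloured scalars, or new fermions.

\appendix
\section{Estimates of the loop functions}

In the conventions of Ref.~\cite{FLRS}, and for the arguments
$(0,M_Z^2,0,m_0^2,m_1^2,m_2^2)$,
\be
C_0=-\int_\triangle\frac1\Delta,\qquad
C_{12}=-\int_\triangle\frac{xy}{\Delta},\qquad
C_{00}=\frac{\rm div}{4}-\frac12\int_\triangle\ln\frac{\Delta}{\mu^2},
\ee
where $\Delta=(1-\nu)m_0^2+xm_1^2+ym_2^2-xyM_Z^2-i0$ and div is the ultraviolet
pole. Also,
\be
B_1(0,m_q^2,A)=-\frac{\rm div}{2}
+\int_0^1d\nu\,\nu\,\ln\frac{\nu A+(1-\nu)m_q^2}{\mu^2}.
\ee

\paragraph{The functions $\psi_q$.}
These formulas give
\be
\psi_q=-\int_\triangle\ln\left[1-\frac{xyM_Z^2}{\nu A+(1-\nu)m_q^2}\right],
\ee
which is the sum over $p\ge1$ in Eq.~\eqref{series} at $B=A$. Hence
$0\le\psi_t\le\psi_b$ for $z<4$. From $xy/\nu\le\nu/4$ and convexity,
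\be
\psi_b\le-\frac z4\int_0^1d\nu\,\nu\ln(1-\nu)=\frac{3z}{16}.
\ee
If $\alpha\le1$, then $\bar\tau\ge1/2$ and $\psi_b\le3/4$. If $\alpha\ge1$,
then $\bar\tau\ge1/(2\alpha)$ and $\psi_b\le1/(16\alpha)$. In both cases
$\psi_b\le3\bar\tau/2$.

Expanding the logarithm,
\be
\psi_b=\sum_{p=1}^\infty\frac{p!\,(p-1)!}{(2p+1)!\,(p+2)}\,z^p
=\frac{z}{18}+\frac{z^2}{240}+\frac{z^3}{2100}+\cdots .
\label{psib}
\ee
The ratio of consecutive coefficients is below $1/4$, so
\be
\frac{\psi_b}{z}\le\frac1{18}+\frac z{240}+\frac{z^2}{2100\,(1-z/4)} .
\ee
This gives the bounds on $\psi_b$ in Eqs.~\eqref{est1} and~\eqref{est2}.

\paragraph{The functions $\tau_t$ and $\chi_t$.}
Now $\Delta=\bar\Delta-xyM_Z^2$, with $\bar\Delta=(1-\nu)A+\nu m_q^2$. At
$M_Z=0$,
\be
\chi_q=\int_0^1d\nu\left[(1-2\nu)\ln\bar\Delta
+\frac{\nu m_q^2}{\bar\Delta}\right]-\frac12=0,
\ee
as one sees by integrating the logarithm by parts. In general, therefore,
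\be
\chi_q=\int_\triangle\left(\ln\frac{\bar\Delta}{\Delta}
+\frac{xyM_Z^2}{\Delta}\right)
+m_q^2\int_\triangle\left(\frac1\Delta-\frac1{\bar\Delta}\right).
\label{chi}
\ee
For $q=t$ one has $xyM_Z^2\le\nu^2m_t^2/12\le\bar\Delta/12$, whence
$\bar\tau\le\tau_t\le12\bar\tau/11$. The last term of Eq.~\eqref{chi} is
$\tau_t-\bar\tau$. The first one is positive and, as
$\ln(\bar\Delta/\Delta)\le xyM_Z^2/\Delta$, it is at most
\be
\frac{24}{11}\,M_Z^2\int_0^1\frac{\nu^3\,d\nu}{6\bar\Delta}
\le\frac4{11}\,\frac{M_Z^2}{m_t^2}\,\bar\tau\le\frac4{33}\,\bar\tau .
\ee
This completes the proof of Eqs.~\eqref{estc}.

\paragraph{The function $\chi_b$.}
For $m_q=0$, Eq.~\eqref{chi} reads $\chi_b=d(zJ)/dz$ with
$J=-\int_\triangle\ln[1-zxy/(1-\nu)]$. For $z<0$ the integral over $y$ gives
\be
J=-\int_0^1dx\,(1-x)\,\omega(-zx),\qquad \omega(t)=\frac{t\ln t}{t-1}.
\ee
Since $\partial_z[z\,\omega(-zx)]=\partial_x[x\,\omega(-zx)]$, an integration
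by parts yields $\chi_b=-\int_0^1dx\,x\,\omega(-zx)$. Continuing to $z>0$ and
taking the real part,
\be
\chi_b=z\int_0^1dx\,\frac{x^2}{1+zx}\,\ln\frac1{zx}
=\frac1{z^2}\int_0^zdt\,\frac{t^2}{1+t}\,\ln\frac1t .
\label{chib}
\ee
The second form shows that $z^2\chi_b$ is largest at $z=1$. For $z\le1$, the
first form shows that $\chi_b/z$ decreases with $z$. It also gives
$\chi_b\le1/(2e)$, because $t\ln(1/t)\le1/e$, and
\be
\frac{\chi_b}{z}=\sum_{p=0}^\infty(-z)^p
\left[\frac{\ln(1/z)}{p+3}+\frac1{(p+3)^2}\right].
\label{chis}
\ee
The series alternates and its terms decrease in modulus. At $z=1$ its sum is
$\pi^2/12-3/4>0.07246$. At $z=8/15$ it exceeds the sum of its first six terms,
\be
0.32065-0.11715+0.04714-0.02011+0.00892-0.00406>0.235 .
\ee
This proves the bounds on $\chi_b$ in Eqs.~\eqref{est1} and~\eqref{est2}.

\end{document}
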